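\documentclass[twoside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RNn}{\R^{n\times N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dz}{\,{\rm d}z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esup}{ess\,sup}

\begin{document}

\title[Uniqueness beyond duality]{A sharp uniqueness criterion for nonlinear parabolic systems beyond duality}
\author{Claude}
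\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic system
\[
\partial_t u-\Div A(z;\nabla u)=-\Div f,\qquad f\in L^q,\quad q\in(1,\infty),
\]
where $A$ is monotone and $A(z;Q)=\tilde A(z)Q+o(|Q|)$ at infinity. Bul\'{\i}\v{c}ek, Burczak and Schwarzacher proved existence, and they proved uniqueness when the derivative $\partial_QA$ also converges to $\tilde A$. We determine the exact rate at which $A$ must become linear for uniqueness to hold with no condition on the derivative. Suppose that the linear problem is well posed in $L^q$, and let $m$ be positive, concave and sublinear. Then solutions are unique for all monotone $A$ with $|A(z;Q)-\tilde A(z)Q|\le m(|Q|)$ if and only if $\int_1^\infty r^{q-1}m(r)^{-2}\dd r=\infty$. If the integral converges, uniqueness fails for a dense set of $f$, already for a smooth, strictly monotone operator of the form $\nu(|Q|)Q$.

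With no assumption on the rate, we show that existence with the optimal estimate is equivalent to well-posedness of the linear problem at the single exponent $q$. In that case the solution set is connected and, for zero initial-boundary values, the solution is unique for generic $f$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\noindent
This paper deals with the initial-boundary value problem
\begin{equation}\label{eq:sys}
\begin{aligned}
\partial_tu-\Div A(z;\nabla u)&=-\Div f&&\text{in }Q_T:=\Omega\times(0,T),\\
u&=g&&\text{on }(\partial\Omega\times(0,T))\cup(\Omega\times\{0\})
\end{aligned}
\end{equation}
for $u:Q_T\to\R^N$, $N\ge1$. Throughout, $z=(x,t)$ and $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain. The mapping $A$ is monotone and linear at infinity, which means that
\[
A(z;Q)=\tilde A(z)Q+R(z;Q),\qquad R(z;Q)=o(|Q|)\quad\text{as }|Q|\to\infty .
\]
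The model case is $A(Q)=\nu(|Q|)Q$, where $\nu$ has a positive limit at infinity.

If $f\in L^q$ with $q<2$, neither a solution nor the difference of two solutions is a priori an admissible test function. Bul\'{\i}\v{c}ek, Burczak and Schwarzacher \cite[Theorems 1.4 and 1.7]{BBS} nevertheless constructed solutions with $\nabla u\in L^q$ for all $q\in(1,\infty)$, also in spaces with Muckenhoupt weights. They work on $C^1$ domains, and their linear theory takes $\tilde A$ to be continuous. They proved uniqueness under the additional hypothesis
\begin{equation}\label{eq:B}
\lim_{|Q|\to\infty}\esup_{z\in Q_T}\big|\partial_QA(z;Q)-\tilde A(z)\big|=0 .
\end{equation}
Since existence does not require $A$ to be differentiable, one would like to remove \eqref{eq:B}. We show that this is impossible in general, even in the model case, and we answer the resulting question:
\begin{center}
\emph{How fast must $A$ become linear for \eqref{eq:sys} to be well posed in $L^q$?}
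\end{center}
For remainders $R$ of size $|Q|^\theta$, uniqueness is guaranteed exactly when $q\ge2\theta$. Theorem~\ref{thm:main} gives the necessary and sufficient condition for every concave rate.

\subsection{Context and related results}
The theory in \cite{BBS} grew out of the elliptic theory of Bul\'{\i}\v{c}ek, Diening and Schwarzacher \cite{BDS}, where uniqueness also rests on \eqref{eq:B}. Both papers use this hypothesis to show that the gradient of the difference of two solutions lies in $L^2$. For strongly monotone Lipschitz elliptic operators, well-posedness for $q$ close to $2$ is proved in \cite{Bul}. For scalar elliptic equations with $p$-growth and measure data, De Filippis, Kuusi and Mingione \cite{DKM} recently proved uniqueness of solutions obtained by approximation. They assume that the operator becomes homogeneous at a Dini-type rate.

Non-uniqueness below the duality exponent goes back to Serrin \cite{Ser}, whose example is linear with discontinuous coefficients; see also \cite{AFS}. Autonomous elliptic examples are due to Colombo and Tione \cite{CT} for the $p$-Laplacian, to Johansson \cite{Joh} for a scalar Euler--Lagrange equation, and to Vincent \cite{Vin} for a non-monotone operator. None of these three operators is linear at infinity. Schikorra and Vincent \cite{SV} showed that a planar scalar operator with a homogeneous limit at infinity satisfies all $L^q$ estimates only if this limit is linear. In our examples uniqueness fails although, on a $C^1$ domain, every solution satisfies all the estimates of \cite{BBS}.

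The proofs use several known ideas. Identifying the nonlinear limit in a weighted $L^2$ space is the method of \cite{BDS,BBS}. We take the weight from a theorem of Johnson and Jones \cite{JJ}, which removes the need for a weighted linear theory. In place of the Lipschitz truncation we use a decomposition obtained by Bourgain's argument for $K$-closedness \cite{Bou}. The counterexamples use convex integration \cite{MS} with Faraco's staircase laminates \cite{Far}; see \cite{KMSX} for a general framework.

\emph{Paper structure:} The rest of this section contains the assumptions and the results. Section~\ref{S2} reduces \eqref{eq:sys} to a fixed point equation. The two main tools are the decomposition in Section~\ref{S3} and the construction in Section~\ref{S4}. The results are proved in Section~\ref{S5}.

\subsection{Assumptions}
We write $L^p$ for $L^p(Q_T;\RNn)$ and $\|\cdot\|_p$ for its norm, and we often suppress the variable $z$. The first assumption is equivalent to \cite[Assumption 1.1]{BBS}.

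\begin{assumption}\label{ass:A}
The mapping $A:Q_T\times\RNn\to\RNn$ is Carath\'eodory, and $(A(z;P)-A(z;Q))\cdot(P-Q)\ge0$ for all $P,Q$. There is a bounded measurable tensor $\tilde A$ with $\tilde A(z)Q\cdot Q\ge c_0|Q|^2$, $c_0>0$, such that for every $\eps>0$ the remainder $R(z;Q):=A(z;Q)-\tilde A(z)Q$ satisfies
\begin{equation}\label{eq:R}
|R(z;Q)|\le\eps|Q|+C_\eps .
\end{equation}
\end{assumption}

For $p\in(1,\infty)$ let $\Pc_p$ be the space of \emph{pairs} $(w,G)\in L^p(0,T;W^{1,p}_0(\Omega;\R^N))\times L^p$ with $\partial_tw=\Div G$ and $w(0)=0$, in the sense that
\begin{equation}\label{eq:pair}
\int_{Q_T}w\cdot\partial_t\varphi-G\cdot\nabla\varphi\dz=0\qquad\text{for all }\varphi\in C^1_c(\Omega\times(-\infty,T);\R^N).
\end{equation}
Instead of regularity of $\partial\Omega$ and $\tilde A$, we assume the following.

\begin{assumption}\label{ass:L}
For the given exponent $q$ and every $H\in L^q$ there is exactly one $w$ with $(w,\tilde A\nabla w+H)\in\Pc_q$.
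\end{assumption}

This holds for all $q\in(1,\infty)$ if $\partial\Omega\in C^1$ and $\tilde A\in C(\overline{Q_T})$, see \cite[Lemma 4.2]{BBS}. For coefficients of small mean oscillation see \cite{DK,Ngu}.

A \emph{gauge} is a continuous concave function $m:[0,\infty)\to(0,\infty)$ with $m(r)/r\to0$ as $r\to\infty$. Both $m(r)$ and $r/m(r)$ are then nondecreasing. The decisive condition is
\begin{equation}\label{eq:O}
\int_1^\infty\frac{r^{q-1}}{m(r)^2}\dd r=\infty .
\end{equation}

\begin{assumption}\label{ass:U}
For every $\delta>0$ there is a gauge $m$ satisfying \eqref{eq:O} such that
\begin{equation}\label{eq:U}
|R(z;P)-R(z;Q)|\le\delta|P-Q|+m(|P|+|Q|)
\end{equation}
for almost all $z$ and all $P,Q$.
\end{assumption}

Hypothesis \eqref{eq:B} implies \eqref{eq:U} with a \emph{constant} gauge \cite[Section 5.5]{BBS}, so it implies Assumption~\ref{ass:U} for all $q$. Assumption~\ref{ass:U} also holds whenever
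\begin{equation}\label{eq:rate}
|R(z;Q)|\le m(|Q|)
\end{equation}
for some gauge satisfying \eqref{eq:O}.

\subsection{Weak and very weak solutions}
We encode the initial-boundary values as in \cite{BBS}. By \emph{$L^q$-data} we mean a triple $(f,g,F)$ with $g\in L^1(0,T;W^{1,1}(\Omega;\R^N))$, $f,\nabla g,F\in L^q$ and $\partial_tg=\Div F$. A function $u$ is an \emph{$L^q$-solution} of \eqref{eq:sys} if
\begin{equation}\label{eq:sol}
\big(u-g,\;A(\nabla u)-f-F\big)\in\Pc_q .
\end{equation}
It is a weak solution if $q\ge2$ and a very weak solution otherwise. Zero initial-boundary values correspond to $g=0$ and $F=0$.

\subsection{Results}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $q\in(1,\infty)$, and let $\tilde A$ be bounded, measurable, uniformly elliptic and satisfy Assumption~\ref{ass:L}.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item Let $A$ satisfy Assumptions~\ref{ass:A} and~\ref{ass:U}. Then for all $L^q$-data \eqref{eq:sys} has exactly one $L^q$-solution, and
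\begin{equation}\label{eq:est}
\|\nabla u\|_q\le C\big(1+\|f\|_q+\|\nabla g\|_q+\|F\|_q\big).
\end{equation}
The map $(f,\nabla g,F)\mapsto\nabla u$ is continuous from the norm topology to the weak topology of $L^q$. It is norm continuous if $A$ is strictly monotone.
\item Let $m$ be a gauge that violates \eqref{eq:O}. Then there are a strictly monotone $A$ satisfying Assumption~\ref{ass:A} and \eqref{eq:rate}, and an $f\in L^q$, for which \eqref{eq:sys} has two different $L^q$-solutions with zero initial-boundary values.
\end{enumerate}
In particular, for a gauge $m$, the problem is well posed in $L^q$ for all monotone Carath\'eodory mappings satisfying \eqref{eq:rate} if and only if \eqref{eq:O} holds.
\end{theorem}

For $m(r)=(1+r)^\theta$, condition \eqref{eq:O} means $q\ge2\theta$. If $q<2$ and $m(r)=r^{q/2}(\log r)^\beta$ for large $r$, it means $\beta\le\frac12$. The criterion does not improve if we restrict ourselves to the model case.

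\begin{theorem}\label{thm:model}
Let $q>1$ and let $m$ be a gauge that violates \eqref{eq:O}. Then there is a smooth mapping $A(Q)=\nu(|Q|)Q$, with positive definite derivative $DA$ and with $|A(Q)-Q|\le m(|Q|)$, such that for a dense set of $f\in L^q$ problem \eqref{eq:sys} has at least two $L^q$-solutions with zero initial-boundary values.

If $\theta,\kappa\in(0,1)$, $m(r)=(1+r)^\theta$ and
\begin{equation}\label{eq:kappa}
1<q<\theta\log_2\frac{4+2\kappa}{1+2\kappa},
\end{equation}
then we can achieve in addition that $\kappa I\le DA\le\kappa^{-1}I$.
\end{theorem}

\begin{rem}
Letting $\kappa\to0$ in \eqref{eq:kappa}, we see that the threshold $q=2\theta$ remains sharp among uniformly elliptic model operators. Letting $\theta\to1$, we see that an arbitrarily small fixed oscillation of $DA$ can destroy uniqueness for $q$ near $1$. Our sharpness statements concern the classes \eqref{eq:rate}. We do not decide uniqueness for each individual $A$ that violates Assumption~\ref{ass:U}, and we do not claim that \eqref{eq:kappa} is optimal for fixed $\kappa$.
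\end{rem}

The next theorem describes what holds without any rate. It also shows that Assumption~\ref{ass:L} is necessary, for each individual $A$.

\begin{theorem}\label{thm:ex}
Let $q\in(1,\infty)$ and let $A$ satisfy Assumption~\ref{ass:A}. Then Assumption~\ref{ass:L} holds if and only if \eqref{eq:sys} has an $L^q$-solution for all $L^q$-data and all $L^q$-solutions satisfy \eqref{eq:est} with one constant $C$. In this case:
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item Let $u_k$ be $L^q$-solutions for data with $(f_k,\nabla g_k,F_k)\to(f,\nabla g,F)$ in $L^q$. Then a subsequence of $\nabla u_k$ converges weakly in $L^q$ to the gradient of a solution for the data $(f,g,F)$. It converges strongly if $A$ is strictly monotone.
\item For fixed data, the gradients of the $L^q$-solutions form a compact connected set in the weak topology of $L^q$.
\item Fix $g,F$ with $\nabla g,F\in L^2\cap L^q$. The set of $f$ for which the $L^q$-solution is unique is a dense $G_\delta$ subset of $L^q$.
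\end{enumerate}
\end{theorem}

Finally we return to the setting of \cite[Theorem 1.7]{BBS}. Let $\mathcal A_q$ be the Muckenhoupt class with respect to parabolic cylinders, and let $L^q_\omega$ be the space normed by $(\int_{Q_T}|\cdot|^q\omega\dz)^{1/q}$.

\begin{corollary}\label{cor:w}
Let $\partial\Omega\in C^1$, $q\in(1,\infty)$, $\omega\in\mathcal A_q$, and let $A$ satisfy Assumption~\ref{ass:A} with $\tilde A\in C(\overline{Q_T})$. Assume that for every $\delta>0$ inequality \eqref{eq:U} holds with a gauge such that
\begin{equation}\label{eq:half}
\liminf_{r\to\infty}\frac{\log m(r)}{\log r}\le\frac12 .
\end{equation}
Then for all data with $f,\nabla g,F\in L^q_\omega$ there is exactly one $u$ that is an $L^s$-solution for some $s>1$. Estimate \eqref{eq:est} and the continuity statements of Theorem~\ref{thm:main} hold in $L^q_\omega$. For every gauge violating \eqref{eq:half}, uniqueness fails for some $A$ satisfying \eqref{eq:rate}, some $q>1$ and $\omega\equiv1$.

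Without \eqref{eq:U}, and for zero initial-boundary values, uniqueness still holds for $f$ in a dense $G_\delta$ subset of $L^q_\omega$.
\end{corollary}

For example, the corollary applies to $\nu(r)=1+\sin(\sqrt r)/(2\sqrt r)$. This operator violates \eqref{eq:B}, and for small $\delta$ it violates \eqref{eq:U} with every constant gauge.

\section{Definitions and auxiliary results}\label{S2}

\subsection{Pairs}
If $(w,G)\in\Pc_2$, then $w\in C([0,T];L^2(\Omega))$ and the usual energy identities hold, see \cite{Lio}. For $t\in[0,T]$ and $\zeta\in C_c^\infty(Q_T)$,
\begin{align}
\tfrac12\|w(t)\|_{L^2(\Omega)}^2&=-\int_0^t\!\!\int_\Omega G\cdot\nabla w\dz,\label{eq:en}\\
\int_{Q_T}\zeta\,G\cdot\nabla w\dz&=\int_{Q_T}\tfrac12|w|^2\partial_t\zeta-G\cdot(\nabla\zeta\otimes w)\dz.\label{eq:enloc}
\end{align}
For $k:Q_T\to\R^N$, extended by zero, put $\Ic k:=e_1\otimes\int_{-\infty}^{x_1}k(s,x_2,\dots,x_n,t)\dd s$. Then $\Div\Ic k=k$, and $\Ic$ is bounded in $L^p(Q_T)$ for $1\le p<\infty$.

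We also need an elementary splitting. For measurable $W,U:Q_T\to\RNn$ and a measurable $h>0$,
\begin{equation}\label{eq:split}
|W|\le\eps|U|+h\quad\Longrightarrow\quad W=BU+b,\quad|B|\le\eps,\quad|b|\le h,
\end{equation}
where $B$ is a measurable tensor and $|B|$ is its operator norm. Indeed, take $b=hW/(\eps|U|+h)$ and $BQ=(W-b)(U\cdot Q)/|U|^2$, with $B=0$ where $U=0$.

\subsection{A fixed point equation}
Under Assumption~\ref{ass:L} put $\Tc H:=\nabla w$. By the closed graph theorem $\Tc$ is bounded on $L^q$. Assumption~\ref{ass:L} always holds for the exponent $2$, and by uniqueness the two operators agree on $L^2\cap L^q$. We use the interior higher integrability of weak solutions \cite{GS,KL} in the following form: there is $p>2$ such that
\begin{equation}\label{eq:GS}
\|\Tc H\|_{L^p(E)}\le C(E)\|H\|_\infty\qquad\text{for all open }E\Subset Q_T .
\end{equation}

Condition \eqref{eq:sol} says that $u-g$ solves the linear problem with $H=\tilde A\nabla g+R(\nabla u)-f-F$. Hence $u\mapsto U=\nabla u$ is a bijection between the $L^q$-solutions of \eqref{eq:sys} and the solutions $U\in L^q$ of
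\begin{equation}\label{eq:fix}
U=d+\Tc R(U),
\end{equation}
where $d=\nabla g+\Tc(\tilde A\nabla g-f-F)$. We study \eqref{eq:fix} for arbitrary $d\in L^q$ and denote the set of its solutions in $L^q$ by $S(d)$.

\begin{lemma}\label{lem:reg}
Let $L^\infty\subset Y\subset X$ be two, possibly equal, weighted Lebesgue spaces on which $\Tc$ is bounded. If $d\in Y$ and $U\in X$ solves \eqref{eq:fix}, then $U\in Y$ and $\|U\|_Y\le C(1+\|d\|_Y)$.
\end{lemma}

\begin{proof}
Choose $\eps$ with $\eps\|\Tc\|\le\frac12$ in both spaces. By \eqref{eq:R} and \eqref{eq:split}, $R(U)=BU+b$ with $|B|\le\eps$ and $|b|\le C_\eps$. The affine map $V\mapsto d+\Tc(BV+b)$ is a contraction on $X$ and on $Y$. Its fixed point in $Y$ satisfies the estimate, and it equals $U$ by uniqueness of the fixed point in $X$.
\end{proof}

\subsection{A weight adapted to the linear operator}
The next lemma is a form of the theorem of Johnson and Jones \cite{JJ}. We include the proof because we need the upper bound on $\sigma$.

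\begin{lemma}\label{lem:JJ}
Let $1<q<2$, let $\Tc$ be bounded on $L^q$, and let $1\le D\in L^q(Q_T)$. Then there is a weight $0<\sigma\le D^{q-2}$ such that $L^2_\sigma\hookrightarrow L^q$ and $\Tc$ is bounded on $L^2_\sigma$.
\end{lemma}

\begin{proof}
The exponents $q'/2$ and $a:=q/(2-q)$ are conjugate. By the Marcinkiewicz--Zygmund inequality, the adjoint $\Tc^*$ satisfies
\[
\Big\|\sum_i|\Tc^*h_i|^2\Big\|_{q'/2}\le M\Big\|\sum_i|h_i|^2\Big\|_{q'/2}
\]
for some $M>0$ and all finite families $h_i\in L^{q'}$. Let $\psi\ge0$ and $\|\psi\|_a\le1$. The functions $\sum|h_i|^2$ with $\int\sum|\Tc^*h_i|^2\psi\dz\ge M$ form a convex set that misses the open unit ball of $L^{q'/2}$. By the Hahn--Banach theorem there is $\psi'$ with $\|\psi'\|_a\le1$ whose integral against each of them is at least $1$. Replacing $\psi'$ by $|\psi'|$ and using homogeneity, we get
\[
\int|\Tc^*h|^2\psi\dz\le M\int|h|^2\psi'\dz\qquad\text{for all }h\in L^{q'}.
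\]
Put $\psi_0:=D^{2-q}/\|D^{2-q}\|_a$, $\psi_{j+1}:=\psi_j'$ and $\Psi:=\|D^{2-q}\|_a\sum_{j\ge0}2^{-j}\psi_j$. Then $D^{2-q}\le\Psi\in L^a$ and $\int|\Tc^*h|^2\Psi\dz\le2M\int|h|^2\Psi\dz$. For $\sigma:=1/\Psi$, H\"older's inequality gives $L^2_\sigma\hookrightarrow L^q$. Finally, for $H\in L^2_\sigma$ and bounded $h$,
\[
\Big|\int\Tc H\cdot h\dz\Big|=\Big|\int H\cdot\Tc^*h\dz\Big|\le\sqrt{2M}\,\|H\|_{L^2_\sigma}\|h\|_{L^2_\Psi}.
\]
The claim follows by duality.
\end{proof}

\section{A parabolic decomposition}\label{S3}

\noindent
The uniqueness proof needs to replace a very weak pair by a pair of finite energy, with an error controlled in $L^1$.

\begin{theorem}\label{thm:dec}
Let $1<q<2$, $(w,G)\in\Pc_q$ and $\lambda>0$. Then $(w,G)=(w',G')+(w'',G'')$, where $(w',G')\in\Pc_2$ and
\[
\int_{Q_T}|\nabla w'|^2+|G'|^2+\lambda\big(|w''|+|\nabla w''|+|G''|\big)\dz\le C\lambda^{2-q}\int_{Q_T}|\nabla w|^q+|G|^q\dz .
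\]
The constant depends only on $q$, $\Omega$, $T$ and $N$.
\end{theorem}

Dividing by $\lambda$, we may assume that $\lambda=1$. In order to localise, we allow a term of order zero. For an open set $O\subset\R^n$ let $\Ec_p(O)$ consist of all triples $Z=(w,G,k)$ with $w\in L^p(0,T;W^{1,p}_0(O))$, $G,k\in L^p(O\times(0,T))$ and
\[
\partial_tw=\Div G+k,\qquad w(0)=0
\]
in the sense of \eqref{eq:pair}. Let $\|Z\|_p$ be the $L^p$ norm of $|w|+|\nabla w|+|G|+|k|$. We show, for successively more general $O$, that for every $Z\in\Ec_q(O)$ there is $Z'\in\Ec_2(O)$ with
\begin{equation}\label{eq:D}
\|Z'\|_2^2+\|Z-Z'\|_1\le C\|Z\|_q^q .
\end{equation}

\subsection{The whole space}
This step follows Bourgain \cite{Bou}. Put $\eta:=\|Z\|_q^q$ and $H:=G-\nabla w$, and extend $H$ and $k$ by zero for $t\notin(0,T)$. If $\Gamma$ is the heat kernel, then
\[
w=\Div(\Gamma*H)+\Gamma*k\qquad\text{for }0<t<T .
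\]
Both $\Gamma$ and $\nabla\Gamma$ are integrable over $\R^n\times(0,T)$. The operator $\Tc_0H:=\nabla\Div(\Gamma*H)$ is a parabolic singular integral \cite{Jon}. It is bounded on $L^p(\R^{n+1})$ for $1<p<\infty$, and its kernel satisfies H\"ormander's condition for the parabolic metric.

Apply the Calder\'on--Zygmund decomposition to $|H|^q$ at height $1$, using dyadic boxes with spatial sides $2^j$ and temporal side $4^j$. This gives disjoint boxes $B_i\subset\{t\ge0\}$ with $\sum|B_i|\le\eta$. Let $H'$ be the mean value of $H$ on each $B_i$ and equal to $H$ elsewhere, and let $H'':=H-H'$. Then $|H'|\le C$ and
\[
\|H'\|_2^2+\|H''\|_1+\|H''\|_q^q\le C\eta .
\]
Let $B^*$ be the union of the boxes $B_i$, each enlarged by a fixed factor. Using H\"ormander's condition outside $B^*$ and H\"older's inequality on $B^*$, we obtain
\[
\|\Tc_0H''\|_1\le C\|H''\|_1+C|B^*|^{1/q'}\|H''\|_q\le C\eta .
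\]
Moreover $\|\Tc_0H'\|_2^2\le C\eta$. For $k':=k\mathbf 1_{\{|k|\le1\}}$ we have $\|k'\|_2^2+\|k-k'\|_1\le\eta$. Define
\[
w':=\Div(\Gamma*H')+\Gamma*k',\qquad Z':=(w',\nabla w'+H',k').
\]
Since $H'$ and $k'$ vanish for $t<0$, we have $Z'\in\Ec_2(\R^n)$. The estimates above and Young's convolution inequality give \eqref{eq:D}.

\subsection{Lipschitz epigraphs}
First let $O=\{x_n>0\}$. Extend $w$, $k$ and the rows $G_1,\dots,G_{n-1}$ oddly in $x_n$, and extend the row $G_n$ evenly. The extension belongs to $\Ec_q(\R^n)$. Indeed, only the odd part of a test function contributes. This part vanishes on $\{x_n=0\}$, so it is admissible in $O$ by approximation. The dyadic grid is symmetric with respect to $\{x_n=0\}$, so $H'$ and $k'$ have the same parities as $H$ and $k$. Thus $w'$ is odd, and the restriction of $Z'$ belongs to $\Ec_2(O)$ and satisfies \eqref{eq:D}.

Now let $O=\{x_n>a(x')\}$ with $a$ Lipschitz. The map $\Phi(x)=(x',x_n-a(x'))$ is bi-Lipschitz and has Jacobian $1$. Therefore $(w,G,k)\mapsto(w,D\Phi\,G,k)\circ\Phi^{-1}$ maps $\Ec_p(O)$ onto $\Ec_p(\{x_n>0\})$ and changes all the norms by bounded factors. So \eqref{eq:D} holds for $O$.

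\subsection{Proof of Theorem \ref{thm:dec}}
A function $\chi\in C_c^\infty(\R^n)$ acts on triples by
\[
\chi Z:=(\chi w,\ \chi G,\ \chi k-\nabla\chi\cdot G).
\]
This preserves the equation and is bounded in each norm $\|\cdot\|_p$. Take a finite partition of unity $\chi_i$ near $\overline\Omega$ and cut-off functions $\tilde\chi_i$ equal to $1$ near the support of $\chi_i$. We choose them so that, near the support of $\tilde\chi_i$, the set $\Omega$ coincides with a set $O_i$ that is $\R^n$ or a rotated Lipschitz epigraph.

For $Z=(w,G,0)$ we have $Z=\sum_i\tilde\chi_i(\chi_iZ)$ and $\chi_iZ\in\Ec_q(O_i)$. Hence
\[
Z'=(w',\hat G,k'):=\sum_i\tilde\chi_i(\chi_iZ)'
\]
belongs to $\Ec_2(\Omega)$ and satisfies \eqref{eq:D}. In particular $\|k'\|_2^2+\|k'\|_1\le C\|Z\|_q^q$. Put $G':=\hat G+\Ic k'$. Then $(w',G')\in\Pc_2$, and the asserted estimate follows from \eqref{eq:D} and Poincar\'e's inequality. \qed

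\section{Convex integration}\label{S4}

\noindent
In this section $N=1$. The two solutions will be $v+w$ and $v-w$. They solve the same equation if $\partial_tw=\Div G$ with $2G=A(\nabla v+\nabla w)-A(\nabla v-\nabla w)$. The role of $v$ is to move both gradients into thin shells where $A$ is very steep or very flat.

Let $q>1$. For $j\ge j_0\ge1$ let $\kappa_j\in(0,1)$ and $\rho_j$ satisfy
\begin{equation}\label{eq:par}
\rho_j\ge2^{j+6},\quad\rho_{j+1}\ge2\rho_j,\quad\sum_j\mu_j\rho_j^q<\infty,\quad\text{where }\mu_j:=\prod_{j_0\le i<j}\frac{1+2\kappa_i}{4+2\kappa_i}.
\end{equation}
A \emph{state} is a point $X=(Q,P,G)\in(\R^n)^3$. Let $K_j$ consist of the following states, where $e$ ranges over all unit vectors:
\[
\begin{aligned}
&\text{linear states:}&&(Q,P,P)\quad\text{with }|Q|=\tfrac54\rho_j,\ |P|\le2^j,\\
&\text{steep states:}&&(\pm\tfrac32\rho_je,\ \kappa_j2^je,\ 2^je),\\
&\text{flat states:}&&(\pm\tfrac74\rho_je,\ 2^{j+1}e,\ \kappa_j2^{j+1}e).
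\end{aligned}
\]
The set $K:=\{(Q,0,0):Q\in\R^n\}\cup\bigcup_jK_j$ is closed.

\begin{theorem}\label{thm:ci}
Assume \eqref{eq:par}. There are continuous functions $v,w$ on $\R^{n+1}$, with $w\not\equiv0$, and vector fields $J,G$, all supported in $[0,1]^{n+1}$, such that $\nabla v,\nabla w,J,G\in L^q(\R^{n+1})$ and
\begin{equation}\label{eq:ci}
\partial_tv=\Div J,\qquad\partial_tw=\Div G,\qquad(\nabla v,\nabla w,G)\in K\quad\text{a.e.}
\end{equation}
\end{theorem}

\subsection{Laminates}
We call $(Q,P,G)$ an \emph{admissible direction} if there is a unit vector $\xi$ with $Q,P\in\R\xi$ and $G\cdot\xi=0$. Since $n\ge2$, every direction with only one nonzero entry is admissible. To \emph{split} an atom $Y=sY'+(1-s)Y''$ of a measure, where $0<s<1$ and $Y'-Y''$ is admissible, means to replace $\delta_Y$ by $s\delta_{Y'}+(1-s)\delta_{Y''}$. A \emph{laminate} with barycentre $X$ is a measure obtained from $\delta_X$ by finitely many splittings.

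\begin{lemma}\label{lem:lam}
There is a locally bounded Borel function $c$ on the set of states, with $c=0$ on $K$ and $c\ge1$ off $K$, that has the following property. For every state $X$ and every $\eta>0$ there is a laminate $\pi$ with barycentre $X$ such that
\[
\int|Y-X|^q\dd\pi(Y)\le4^qc(X),\qquad\int c\dd\pi\le\eta .
\]
\end{lemma}

\begin{proof}
Put $\Sigma_j:=\{(ae,2^je,-2^je):|e|=1,\ |a|\le2^j\}$ and write $r=2^j$, $\kappa=\kappa_j$.

\emph{Step 1: from $\Sigma_j$ to $K_j\cup\Sigma_{j+1}$.} Split $(ae,re,-re)$ in the second entry into $(ae,-\kappa re,-re)$ and $(ae,2re,-re)$. The latter has weight $\frac{1+\kappa}{2+\kappa}$. Split it in the third entry into $(ae,2re,2\kappa re)$ and $(ae,2re,-2re)\in\Sigma_{j+1}$. The latter has relative weight $\frac{1+2\kappa}{2+2\kappa}$. Finally, split $(ae,-\kappa re,-re)$ in the first entry into two steep states, and split $(ae,2re,2\kappa re)$ in the first entry into two flat states. The resulting laminate gives mass $\frac{1+2\kappa}{4+2\kappa}=\mu_{j+1}/\mu_j$ to $\Sigma_{j+1}$ and the rest to $K_j$.

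\emph{Step 2: from a state $X=(Q,P,G)$ with $|X|\le r/8$ to $K_j\cup\Sigma_j$.} Any state
\begin{equation}\label{eq:linst}
(Q',P',P')\qquad\text{with }|Q'|\le r,\ |P'|\le r
\end{equation}
splits in the first entry into two linear states of $K_j$. We may therefore assume $P\ne G$. Put
\[
e:=\frac{P-G}{|P-G|},\qquad\gamma:=\frac{(re-P)\cdot G}{r-P\cdot e},\qquad X_1:=(Q,re,\gamma e).
\]
Then $|\gamma|\le r/4$ and $(re-P)\cdot(\gamma e-G)=0$, so $X_1-X$ is admissible. Let $s:=|P-G|/(r-\gamma)\in(0,\frac13]$ and split $X=sX_1+(1-s)X_2$. By the choice of $s$, the last two entries of $X_2$ are equal. Their length is at most $\frac32(\frac r8+\frac r3)<r$, so $X_2$ is of the form \eqref{eq:linst}.

Next write $Q=ae+Q^\perp$ with $Q^\perp\cdot e=0$, and let $s':=(r-\gamma)/(2r)\in[\frac38,\frac58]$. Then
\[
X_1=s'(ae,re,-re)+(1-s')\Big(ae+\frac{Q^\perp}{1-s'},\,re,\,re\Big).
\]
The difference of these two states is admissible because $Q^\perp\cdot e=0$. The first lies in $\Sigma_j$, and the second is of the form \eqref{eq:linst}.

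\emph{Step 3: the function $c$.} For $X\in K$ put $c(X)=0$ and $\pi=\delta_X$. For $X\notin K$ let $j=j(X)\ge j_0$ be the least index such that $X\in\Sigma_j$ or $|X|\le2^{j-3}$, and put
\[
c(X):=\mu_j^{-1}\sum_{i\ge j}\mu_i\rho_i^q .
\]
This function is Borel, locally bounded, and at least $1$ off $K$. Note that $j(Y)=l$ for $Y\in\Sigma_l$.

Fix $l>j$. Apply Step 2 if $X\notin\Sigma_j$, and then apply Step 1 with the indices $j,\dots,l-1$. The resulting laminate $\pi$ is supported in $K_j\cup\dots\cup K_{l-1}\cup\Sigma_l$, with $\pi(K_i)\le\mu_i/\mu_j$ and $\pi(\Sigma_l)\le\mu_l/\mu_j$. For $i\ge j$ and $Y\in K_i\cup\Sigma_i$ we have $|Y-X|\le4\rho_i$, which gives the first inequality. The second holds for large $l$, since $\int c\dd\pi\le\mu_j^{-1}\sum_{i\ge l}\mu_i\rho_i^q$.
\end{proof}

\subsection{Approximation}
For a bounded open set $O\subset\R^{n+1}$ let $\Zc(O)$ be the space of all $Z=(v,J,w,G)$ with entries in $C_c^\infty(O)$ such that $\partial_tv=\Div J$ and $\partial_tw=\Div G$. We write
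\[
X[Z]:=(\nabla v,\nabla w,G),\qquad|Z|_0:=\sup\big(|v|+|w|+|J|\big).
\]

\begin{lemma}\label{lem:osc}
Let $\pi$ be a laminate with barycentre $X$. There are $Z_k\in\Zc(O)$ with $|Z_k|_0\to0$ such that for every locally bounded Borel function $\Psi$
\[
\int_O\Psi(X+X[Z_k])\dz\to|O|\int\Psi\dd\pi .
\]
\end{lemma}

\begin{proof}
It suffices to find $Z_k$ with $|Z_k|_0\to0$ and $X[Z_k]$ uniformly bounded such that, for each atom $Y$ of $\pi$, we have $X+X[Z_k]=Y$ on an open set whose measure tends to $\pi(\{Y\})|O|$. The construction can be repeated inside these open sets. By induction it is therefore enough to treat one splitting $X=sY'+(1-s)Y''$. Write $Y'-Y''=(a\xi,b\xi,\tau)$ with $|\xi|=1$ and $\tau\cdot\xi=0$.

Let $\eta>0$. Choose a smooth $1$-periodic $h$ with $-s\le h''\le1-s$ such that, in each period, $h''=1-s$ on an interval of length at least $s-\eta$ and $h''=-s$ on an interval of length at least $1-s-\eta$. Choose $\zeta\in C_c^\infty(O;[0,1])$ equal to $1$ on an open set $O'$ with $|O\setminus O'|\le\eta$. With $\psi:=k^{-2}\zeta(z)h(k\xi\cdot x)$ define $Z$ by
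\[
v:=a\,\partial_\xi\psi,\quad J:=a\,\partial_t\psi\,\xi,\quad w:=b\,\partial_\xi\psi,\quad G:=b\,\partial_t\psi\,\xi+\partial_\xi^2\psi\,\tau-\partial_\tau\partial_\xi\psi\,\xi ,
\]
where $\partial_\xi=\xi\cdot\nabla$ and $\partial_\tau=\tau\cdot\nabla$. Then $Z\in\Zc(O)$ and $|Z|_0\le C/k$. Moreover
\[
\big|X[Z]-\zeta h''(k\xi\cdot x)(Y'-Y'')\big|\le C/k,
\]
and the left-hand side vanishes on $O'$. Let first $k\to\infty$ and then $\eta\to0$, and take a diagonal sequence.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $O=(0,1)^{n+1}$, $Z\in\Zc(O)$ and $\eta>0$. There are $\hat Z\in\Zc(O)$ and finitely many disjoint open boxes $O_i\subset O$ such that $X[\hat Z]$ equals a constant $X_i$ on $O_i$ and
\begin{gather*}
|\hat Z-Z|_0+\sup|X[\hat Z]-X[Z]|\le\eta,\qquad\Big|O\setminus\bigcup_iO_i\Big|\le\eta,\\
\sum_i|O_i|\,c(X_i)\le\int_Oc(X[Z])\dz .
\end{gather*}
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(O)$ equal to $1$ on an open cube of measure at least $1-\eta$. Tile $O$ by boxes $B_i$ with spatial sides $\ell$ and temporal side $\ell^2$, where $1/\ell\in\mathbb N$. Choose $z_i=(x_i,t_i)\in B_i$ such that $X_i:=X[Z](z_i)$ satisfies $|B_i|c(X_i)\le\int_{B_i}c(X[Z])\dz$.

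Let $(y,H)$ be either $(v,J)$ or $(w,G)$, and put
\[
\tilde y:=y-y(z_i)-\nabla y(z_i)\cdot(x-x_i),\qquad\tilde H:=H-H(z_i).
\]
Let $\Phi:O\to B_i$ be the map $(x,t)\mapsto(\ell x,\ell^2t)$ followed by a translation. The vector field $W:=(-\tilde H,\ell^{-1}\tilde y)\circ\Phi$ has zero space-time divergence. By Taylor's formula $\|W\|_{C^2(O)}\le C\ell$, with $C$ depending only on $Z$. The antisymmetric matrix
\[
S_{\alpha\beta}(z):=\int_0^1s^{n-1}\big(z_\beta W_\alpha(sz)-z_\alpha W_\beta(sz)\big)\dd s
\]
satisfies $\sum_\beta\partial_\beta S_{\alpha\beta}=W_\alpha$ and $\|S\|_{C^2(O)}\le C\ell$. Hence $\hat W_\alpha:=\sum_\beta\partial_\beta(\zeta S_{\alpha\beta})$ defines a compactly supported, divergence-free field. It equals $W$ on the inner cube, and $\|\hat W\|_{C^1}\le C(\zeta)\ell$.

Write $\hat W=(-\hat H,\ell^{-1}\hat y)\circ\Phi$ and subtract $(\hat y,\hat H)$ from $(y,H)$. Do this for both pairs and all $i$, and let $O_i$ be the image of the inner cube. For small $\ell$ the result $\hat Z$ has the required properties.
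\end{proof}

\subsection{Proof of Theorem \ref{thm:ci}}
Let $O=(0,1)^{n+1}$. Start with $Z_1=(0,0,\partial_{x_1}\psi,\partial_t\psi\,e_1)$, where $\psi\in C_c^\infty(O)$ and $\sup|\partial_{x_1}\psi|=1$. We construct $Z_k\in\Zc(O)$ such that, with $X^k:=X[Z_k]$,
\begin{equation}\label{eq:iter}
\begin{gathered}
|Z_{k+1}-Z_k|_0\le2^{-k-1},\qquad\int_Oc(X^{k+1})\dz\le2^{-k},\\
\|X^{k+1}-X^k\|_q\le4\Big(\int_Oc(X^k)\dz\Big)^{1/q}+2^{-k}.
\end{gathered}
\end{equation}
Given $Z_k$, apply Lemma~\ref{lem:flat} with a small $\eta\le1$. Since $c$ is locally bounded, the integral of $c(X[\hat Z])$ over $O\setminus\bigcup O_i$ is at most $C(Z_k)\eta$. Let $\pi_i$ be the laminate that Lemma~\ref{lem:lam} provides for $X_i$ and $\eta$. On each $O_i$ add to $\hat Z$ a perturbation from Lemma~\ref{lem:osc}, used with $\Psi=c$ and $\Psi=|\cdot-X_i|^q$. We can do this so that the sum $Z_{k+1}$ satisfies $|Z_{k+1}-\hat Z|_0\le\eta$ and
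\[
\sum_i\int_{O_i}c(X^{k+1})\dz\le2\eta,\qquad\|X^{k+1}-X[\hat Z]\|_q^q\le4^q\sum_i|O_i|c(X_i)+\eta .
\]
For small $\eta$ this gives \eqref{eq:iter}.

By \eqref{eq:iter}, the functions $v_k,w_k,J_k$ converge uniformly and $X^k$ converges in $L^q$. The limit satisfies the two equations in \eqref{eq:ci}, and $\sup|w|\ge\frac12$. Since $|\{X^k\notin K\}|\le\int_Oc(X^k)\dz\to0$ and $K$ is closed, the inclusion holds almost everywhere. \qed

\section{Proofs of the main results}\label{S5}

\noindent
In the first three subsections, Assumptions~\ref{ass:A} and~\ref{ass:L} are in force unless stated otherwise.

\subsection{Identification of the nonlinear limit}

\begin{lemma}\label{lem:closed}
Let $d_k\to d$ in $L^q$ and $U_k\in S(d_k)$. Then a subsequence of $U_k$ converges weakly in $L^q$ to some $U\in S(d)$. It converges strongly if $A$ is strictly monotone.
\end{lemma}

\begin{proof}
We pass to subsequences freely. We may assume that $d_k\to d$ almost everywhere and $|d_k|\le D$ with $1\le D\in L^q(Q_T)$. Take $\sigma$ from Lemma~\ref{lem:JJ} if $q<2$, and take $\sigma=1$ otherwise. Then $0<\sigma\le1$ and $d_k\to d$ in $L^2_\sigma$. By Lemma~\ref{lem:reg}, $U_k$ and $H_k:=R(U_k)$ are bounded in $L^q\cap L^2_\sigma$. Their weak limits satisfy $U=d+\Tc H$. We have to show that $H=R(U)$.

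Put $H_k^j:=H_k\mathbf 1_{\{|U_k|\le j\}}$. We may assume that for each $j$ this sequence converges weakly$^*$ in $L^\infty$ to some $H^j$. By \eqref{eq:R} we have $|H_k-H_k^j|\le(\eps+C_\eps/j)|U_k|$. Together with weak lower semicontinuity, this gives
\begin{equation}\label{eq:unif}
\sup_k\|H_k-H_k^j\|_{L^2_\sigma}+\|H-H^j\|_{L^2_\sigma}\to0\qquad\text{as }j\to\infty .
\end{equation}
Fix an open set $E\Subset Q_T$ and consider the bounded quadratic form
\[
\Qc(V):=\int_E(\tilde A\Tc V+V)\cdot\Tc V\,\sigma\dz,\qquad V\in L^2_\sigma .
\]
For fixed $j$ let $(w_k,G_k)\in\Pc_2$ be the pair with $G_k=\tilde A\nabla w_k+H_k^j$. These pairs converge weakly in $\Pc_2$ to the pair $(w,G)$ that corresponds to $H^j$, and $w_k\to w$ in $L^2(Q_T)$ by the Aubin--Lions lemma. Hence \eqref{eq:enloc} gives $G_k\cdot\nabla w_k\to G\cdot\nabla w$ in distributions. By \eqref{eq:GS} this convergence also holds weakly in $L^{p/2}(E)$. As $\sigma$ is bounded, $\Qc(H_k^j)\to\Qc(H^j)$. With \eqref{eq:unif} we conclude that $\Qc(H_k)\to\Qc(H)$.

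Now $U_k=d_k+\Tc H_k$ and $A(U_k)=\tilde Ad_k+\tilde A\Tc H_k+H_k$, where $d_k$ converges strongly in $L^2_\sigma$. With $\overline A:=\tilde AU+H$ we therefore have
\begin{equation}\label{eq:dc}
\int_EA(U_k)\cdot U_k\,\sigma\dz\to\int_E\overline A\cdot U\,\sigma\dz .
\end{equation}
Monotonicity yields $\int_E(\overline A-A(V))\cdot(U-V)\sigma\dz\ge0$ for all $V\in L^2_\sigma$. Taking $V=U-sW$ with bounded $W$ and letting $s\downarrow0$, we find $\overline A=A(U)$ on $E$. Since $E$ is arbitrary, $U\in S(d)$.

By \eqref{eq:dc}, $(A(U_k)-A(U))\cdot(U_k-U)\to0$ almost everywhere along a subsequence. If $A$ is strictly monotone, this implies $U_k\to U$ almost everywhere. By \eqref{eq:R} the functions $|R(U_k)|^q$ are equi-integrable. Thus $R(U_k)\to R(U)$ in $L^q$, and \eqref{eq:fix} gives $U_k\to U$ in $L^q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}
\emph{Existence.} Let first $d\in L^2\cap L^q$. A function $U\in L^2$ solves \eqref{eq:fix} exactly when $U=d+\nabla y$ with $(y,A(d+\nabla y)-\tilde Ad)\in\Pc_2$. By monotone operator theory \cite{Lio} there is exactly one such $y$. By Lemma~\ref{lem:reg}, equation \eqref{eq:fix} has the same solutions in $L^2$ and in $L^q$. Hence
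\begin{equation}\label{eq:single}
S(d)\text{ is a single point for }d\in L^2\cap L^q .
\end{equation}
By density and Lemma~\ref{lem:closed}, $S(d)\ne\emptyset$ for all $d\in L^q$. Lemma~\ref{lem:reg} gives \eqref{eq:est}, and Lemma~\ref{lem:closed} gives (i).

\emph{Proof of} (ii). The set $D_j:=\{e\in L^2\cap L^q:\|e-d\|_q<1/j\}$ is convex. By \eqref{eq:single} and Lemma~\ref{lem:closed}, $S$ is single-valued on $D_j$ and continuous from the $L^q$ norm to the weak topology. The weak closures $C_j$ of the bounded sets $S(D_j)$ thus form a decreasing sequence of compact connected sets. Their intersection is compact and connected.

The weak topology is metrisable on bounded sets, so $\bigcap C_j\subset S(d)$ by Lemma~\ref{lem:closed}. Conversely, let $U\in S(d)$ and $U_k:=U\mathbf 1_{\{|U|\le k\}}$. Then $U_k\in S(e_k)$ with $e_k:=U_k-\Tc R(U_k)\in L^2\cap L^q$, and $e_k\to d$ in $L^q$. Hence $U\in\bigcap C_j$.

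\emph{Proof of} (iii). Fix a norm on $L^q$ that induces the weak topology on bounded sets. By Lemma~\ref{lem:closed}, the set of $d$ for which $S(d)$ has diameter at least $1/j$ in this norm is closed. So the set of $d$ for which $S(d)$ is a point is a $G_\delta$ set. Its preimage under the continuous map $f\mapsto d$ is again a $G_\delta$ set. By \eqref{eq:single} it contains $L^2\cap L^q$, so it is dense.

\emph{Necessity of Assumption~\ref{ass:L}.} Now assume only Assumption~\ref{ass:A}, existence and \eqref{eq:est}, and take $g=0$, $F=0$. If $(w,\tilde A\nabla w)\in\Pc_q$, then $\lambda w$ solves \eqref{eq:sys} with $f=R(\lambda\nabla w)$. Since $\|f\|_q=o(\lambda)$ as $\lambda\to\infty$, estimate \eqref{eq:est} forces $w=0$. Given $H\in L^q$, let $u_\lambda$ solve \eqref{eq:sys} with $f=-\lambda H$. Then $\nabla u_\lambda/\lambda$ is bounded and $R(\nabla u_\lambda)/\lambda\to0$ in $L^q$. Any weak limit point $w$ of $u_\lambda/\lambda$ satisfies $(w,\tilde A\nabla w+H)\in\Pc_q$. \qed

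\subsection{Uniqueness: proof of Theorem \ref{thm:main}(i)}
By Theorem~\ref{thm:ex} and \eqref{eq:single}, it remains to prove uniqueness for $q<2$. Let $u_1,u_2$ be $L^q$-solutions for the same data, and put
\[
w:=u_1-u_2,\qquad G:=A(\nabla u_1)-A(\nabla u_2),\qquad\rho:=|\nabla u_1|+|\nabla u_2| .
\]
Then $(w,G)\in\Pc_q$, $G\cdot\nabla w\ge0$ and $\rho\in L^q(Q_T)$. The same is true if $u_1,u_2$ come from two different representatives of the initial-boundary values, as in \cite[Section 1.4]{BBS}.

\emph{Step 1: a linear splitting.} Fix $\delta>0$ with $\delta\le c_0/2$ and $\delta\|\Tc\|_{L^q\to L^q}\le\frac12$, and let $m$ be the corresponding gauge. By \eqref{eq:U} and \eqref{eq:split},
\[
G=\hat A\nabla w+H,\qquad\hat A=\tilde A+B,\qquad|B|\le\delta,\qquad|H|\le m(\rho).
\]
The tensor $\hat A$ is bounded and elliptic with constant $c_0/2$. For $r\ge1$ put
\[
\lambda:=m(r),\qquad\Theta(r):=m(r)^{2-q}\int_{\{\rho>r\}}m(\rho)^q\dz .
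\]
The constants below do not depend on $r$. Let $H_1:=H\mathbf 1_{\{\rho\le r\}}$ and $H_2:=H-H_1$, so that $|H_1|\le\lambda$. Let $(w_1,G_1)\in\Pc_2$ be the pair with $G_1=\hat A\nabla w_1+H_1$. The pair $(w_2,G_2):=(w,G)-(w_1,G_1)\in\Pc_q$ satisfies $\nabla w_2=\Tc(B\nabla w_2+H_2)$. By the choice of $\delta$,
\[
\lambda^{2-q}\big(\|\nabla w_2\|_q^q+\|G_2\|_q^q\big)\le C\lambda^{2-q}\|H_2\|_q^q\le C\Theta(r).
\]
Decompose $(w_2,G_2)=(w',G')+(w'',G'')$ by Theorem~\ref{thm:dec}. With $V':=|\nabla w'|+|G'|$ and $V'':=|\nabla w''|+|G''|$ we get
\begin{equation}\label{eq:small}
\int_{Q_T}(V')^2+\lambda V''+\lambda|w''|\dz\le C\Theta(r).
\end{equation}

\emph{Step 2: an energy estimate.} Consider the pair
\[
(\bar w,\bar G):=(w_1,G_1)+(w',G')=(w,G)-(w'',G'')\in\Pc_2
\]
and put $\bar V:=|\nabla\bar w|+|\bar G|$. The first representation gives $|\bar G-\hat A\nabla\bar w|\le\lambda+CV'$. At a point where $\bar G\cdot\nabla\bar w<0$, ellipticity gives $\frac{c_0}2|\nabla\bar w|^2\le(\lambda+CV')|\nabla\bar w|$. At such a point, therefore,
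\begin{equation}\label{eq:pt1}
\bar V\le C(\lambda+V').
\end{equation}
The second representation and $G\cdot\nabla w\ge0$ give $-\bar G\cdot\nabla\bar w\le\bar VV''+(V'')^2$. Since also $-\bar G\cdot\nabla\bar w\le\bar V^2$, we have
\begin{equation}\label{eq:pt2}
-\bar G\cdot\nabla\bar w\le2\bar V\min\{\bar V,V''\}.
\end{equation}
Combining \eqref{eq:pt1} and \eqref{eq:pt2}, separately in the cases $V'\ge\lambda$ and $V'<\lambda$, we obtain
\[
-\bar G\cdot\nabla\bar w\le C\big((V')^2+\lambda V''\big)\qquad\text{almost everywhere.}
\]
By \eqref{eq:en} and \eqref{eq:small}, $\sup_t\|\bar w(t)\|^2_{L^2(\Omega)}\le C\Theta(r)$. As $w=\bar w+w''$ and $\lambda\ge m(1)$, it follows that
\begin{equation}\label{eq:wL1}
\|w\|_{L^1(Q_T)}\le C\big(\Theta(r)^{1/2}+\Theta(r)\big)\qquad\text{for all }r\ge1 .
\end{equation}

\emph{Step 3: the choice of $r$.} The function $\Phi(r):=(r/m(r))^q$ is nondecreasing and locally Lipschitz on $[1,\infty)$. By Fubini's theorem,
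\[
\int_1^\infty\Theta\,m^{q-2}\Phi'\dd r=\int_{\{\rho>1\}}m(\rho)^q\big(\Phi(\rho)-\Phi(1)\big)\dz\le\int_{Q_T}\rho^q\dz<\infty .
\]
On the other hand, almost everywhere
\[
m^{q-2}\Phi'=q\Big(1-\frac q2\Big)\frac{r^{q-1}}{m^2}+\frac q2\Big(\frac{r^q}{m^2}\Big)' .
\]
Since $q<2$, condition \eqref{eq:O} gives $\int_1^\infty m^{q-2}\Phi'\dd r=\infty$. Hence $\inf_{r\ge1}\Theta(r)=0$, and \eqref{eq:wL1} shows that $w=0$. \qed

\subsection{Non-uniqueness}
Let $m$ be a gauge that violates \eqref{eq:O}. Then $m$ is unbounded, and hence strictly increasing. Fix $M\ge16$ and define $\rho_j$ for $j\ge j_0$ by
\[
m(\rho_j)=M2^j .
\]
Since $m(r)/r\to0$, we can take $j_0$ so large that $\rho_j\ge4M2^j$ for all $j\ge j_0$. From $m(2r)\le2m(r)$ we get $\rho_{j+1}\ge2\rho_j$. Consequently
\[
\int_{\rho_{j-1}}^{\rho_j}\frac{r^{q-1}}{m(r)^2}\dd r\ge\frac{1-2^{-q}}{qM^2}\,4^{-j}\rho_j^q,\qquad\text{so that}\qquad\sum_j4^{-j}\rho_j^q<\infty .
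\]
With $\kappa_j:=2^{-j}$ we have $\mu_j\le C4^{-j}$, and \eqref{eq:par} holds. In the situation of \eqref{eq:kappa} we take $\kappa_j:=\kappa$ instead. Then $\rho_j\le C2^{j/\theta}$, and the series in \eqref{eq:par} is dominated by a convergent geometric series.

Let $v,J,w,G$ be given by Theorem~\ref{thm:ci}. We regard them as the first components of $\R^N$-valued and $\RNn$-valued maps whose other components vanish. The rescaling
\[
(v,J,w,G)\mapsto(\ell v,J,\ell w,G)\Big(\frac{x-x_0}\ell,\frac{t-t_0}{\ell^2}\Big)
\]
preserves \eqref{eq:ci}. We may thus place the support in any given open subset of $Q_T$ and make $(v,J)$ and $(w,G)$ as small in $\Pc_q$ as we wish. Suppose that $A$ satisfies
\begin{equation}\label{eq:key}
A(z;\nabla v+\nabla w)-A(z;\nabla v-\nabla w)=2G\qquad\text{almost everywhere.}
\end{equation}
Then $f:=A(\nabla v\pm\nabla w)-(J\pm G)\in L^q$ does not depend on the sign. So $v+w$ and $v-w$ are two different $L^q$-solutions with zero initial-boundary values.

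To obtain \eqref{eq:key} we use smooth odd functions $\psi_j^{\rm st},\psi_j^{\rm fl}:\R\to\R$ with derivatives in $[\kappa_j,\kappa_j^{-1}]$, equal to the identity for $|s|\ge4$, such that
\[
\psi_j^{\rm st}(s)=s/\kappa_j\quad\text{on }[0,\kappa_j],\qquad\psi_j^{\rm fl}(s)=\kappa_js\quad\text{on }[0,2].
\]
They exist because the mean slopes required on the rest of $[0,4]$, namely $3/(4-\kappa_j)$ and $2-\kappa_j$, lie strictly between $\kappa_j$ and $\kappa_j^{-1}$. Both functions differ from the identity by at most $4$.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The intervals of radius $2^{j+2}$ around $\frac54\rho_j$, $\frac32\rho_j$ and $\frac74\rho_j$ are disjoint and lie in $(\rho_j,2\rho_j)$. For $j\ge j_0$ and $|s|\le4$ put
\[
\phi(\tfrac32\rho_j+2^js):=\tfrac32\rho_j+2^j\psi_j^{\rm st}(s),\qquad\phi(\tfrac74\rho_j+2^js):=\tfrac74\rho_j+2^j\psi_j^{\rm fl}(s),
\]
and put $\phi(r):=r$ for all other $r\ge0$. Let $\nu(r):=\phi(r)/r$ and $A(Q):=\nu(|Q|)Q$. The mapping $A$ is smooth, and $DA(Q)$ is symmetric with eigenvalues $\phi'(|Q|)$ and $\nu(|Q|)$. These are positive, and they lie in $[\kappa,\kappa^{-1}]$ if $\kappa_j\equiv\kappa$. On $(\rho_j,2\rho_j)$ we have $|\phi(r)-r|\le2^{j+2}\le m(r)$. By construction, $A(Q+P)-A(Q-P)=2G$ for all linear, steep and flat states, and trivially for the states $(Q,0,0)$. Hence \eqref{eq:key} holds.

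It remains to prove density. The map $\Lambda(u,H):=A(\nabla u)-H$ is continuous from $\Pc_q$ to $L^q$. Its range contains $L^2$ by monotone operator theory, so it is dense. We claim that the pairs $(u,H)$ with $\nabla u=0$ on some nonempty open set are dense in $\Pc_q$.

Fix $z_0\in Q_T$ and $\zeta\in C_c^\infty(Q_T)$ equal to $1$ near $z_0$. Let $(y,Y)$ be the difference between a space-time mollification of $(u,H)$ and $(u,H)$ itself. The pair
\[
\big(\zeta y,\ \zeta Y+\Ic(y\,\partial_t\zeta-\nabla\zeta\cdot Y)\big)
\]
tends to zero in $\Pc_q$ with the mollification parameter. Adding it, we may assume that $u$ is smooth near $z_0$. Now put $y:=\zeta_0((z-z_0)/\ell)(u(z_0)-u)$, where $\zeta_0$ is a cut-off function equal to $1$ near the origin. As $\ell\to0$, the space-time gradient of $y$ stays bounded and its support shrinks. So $(y,\Ic\partial_ty)\to0$ in $\Pc_q$, while $u+y$ is constant near $z_0$. This proves the claim.

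Given such a pair $(u,H)$, place the support of $(v,J,w,G)$ in the open set where $\nabla u=0$. By \eqref{eq:key}, the two pairs $(u+v\pm w,H+J\pm G)$ have the same image $f$ under $\Lambda$. This $f$ can be made arbitrarily close to $\Lambda(u,H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
Let $b:=\esup|\tilde A-I|$. For large $L$ there is a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,4]$, $\chi=1$ on $[L,\infty)$ and $b\,s|\chi'(s)|\le\frac12\min\{1,c_0\}$. Carry out the construction above with $M:=\max\{16,L,4+bL\}$.

If $(\nabla v,\nabla w,G)(z)$ belongs to none of the sets $K_j$, put $A(z;Q):=\tilde A(z)Q$. If it belongs to $K_j$, let $\psi$ be the identity, $\psi_j^{\rm st}$ or $\psi_j^{\rm fl}$, according to whether the state is linear, steep or flat. With $Y:=Q-\nabla v(z)$ and $s:=2^{-j}|Y|$ put
\[
A(z;Q):=\tilde A(z)\nabla v(z)+\frac{\psi(s)}{s}\,Y+\chi(s)\big(\tilde A(z)-I\big)Y .
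\]
This mapping is measurable in $z$, smooth in $Q$, and satisfies \eqref{eq:key}. For $s\le4$ its derivative is symmetric with the positive eigenvalues $\psi'(s)$ and $\psi(s)/s$. For $s\ge4$ its derivative differs from $(1-\chi)I+\chi\tilde A$ by at most $\frac12\min\{1,c_0\}$. Hence $A$ is strictly monotone.

Finally, $R(z;Q)=(\psi(s)/s-1)Y+(\chi(s)-1)(\tilde A-I)Y$ vanishes for $s\ge L$. For $s\le L$ we have $|Q|\ge\frac54\rho_j-L2^j\ge\rho_j$, and so
\[
|R(z;Q)|\le(4+bL)2^j\le m(\rho_j)\le m(|Q|).\qedhere
\]
\end{proof}

\begin{rem}
Uniqueness cannot be restored by admitting only limits of weak solutions. Under Assumption~\ref{ass:L}, let $u$ be any $L^q$-solution with zero initial-boundary values. Choose bounded $H_k\to R(\nabla u)-f$ in $L^q$. Then $\nabla u_k:=\Tc H_k$ defines a weak solution with right-hand side $f_k:=R(\nabla u_k)-H_k\in L^2$, and both $\nabla u_k\to\nabla u$ and $f_k\to f$ in $L^q$.
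\end{rem}

\subsection{The weighted case}
\begin{proof}[Proof of Corollary~\ref{cor:w}]
Condition \eqref{eq:half} holds if and only if \eqref{eq:O} holds for every exponent $s>1$. Indeed, under \eqref{eq:half} there are $r_k\to\infty$ with $m(r_k)\le r_k^{s/2}$, and each interval $(r_k/2,r_k)$ contributes at least $(1-2^{-s})/s$ to the integral. If \eqref{eq:half} fails, then $m(r)\ge r^\theta$ for some $\theta>\frac12$ and all large $r$, and the integral converges for $s<2\theta$.

By \cite[Theorem 4.1 and Lemma 4.2]{BBS}, Assumption~\ref{ass:L} holds for all exponents and $\Tc$ is bounded on $L^q_\omega$. The sharpness statement thus follows from Theorem~\ref{thm:main}(ii). Moreover $L^\infty\subset L^q_\omega\hookrightarrow L^{s_0}$ for some $s_0>1$, see \cite[Section 2.1]{BBS}. By Lemma~\ref{lem:reg} with $X=L^{\min\{s,s_0\}}$ and $Y=L^q_\omega$, every $L^s$-solution satisfies \eqref{eq:est} in $L^q_\omega$. In particular it is an $L^{s_0}$-solution.

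Existence, uniqueness and weak continuity now follow from Theorem~\ref{thm:main}(i) with the exponent $s_0$. If $A$ is strictly monotone and the data converge in $L^q_\omega$, then $\nabla u_k\to\nabla u$ in measure, and $|R(\nabla u_k)|^q\omega$ is equi-integrable by \eqref{eq:R}. So \eqref{eq:fix} gives strong convergence in $L^q_\omega$. Finally, the $G_\delta$ subset of $L^{s_0}$ from Theorem~\ref{thm:ex}(iii) contains $L^\infty$. Its intersection with $L^q_\omega$ is therefore a dense $G_\delta$ subset of $L^q_\omega$.
\end{proof}

\end{document}
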